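\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\rd}{\mathrm{d}}
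\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\de}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bth}{\boldsymbol{\vartheta}}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\dbra}{\big\langle\!\big\langle}
\newcommand{\dket}{\big\rangle\!\big\rangle}

\title{The Norbury--Scott conjecture for Fano orbifold lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stationary Gromov--Witten invariants of every Fano orbifold
projective line are computed, in all genera, by the topological recursion on the
relativistic Toda spectral curves of the corresponding ADE type, equipped with a
Prym--Tyurin kernel. This settles the orbifold version of the Norbury--Scott
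conjecture in the non-toric types D and E. For these types we also show that, at
the small quantum cohomology locus, the recursion takes place on a rational curve
and is given in closed form by the bipartition of the affine Dynkin diagram.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,a_2,a_3$ be positive integers such that
\[
\chi\coloneqq \frac1{a_1}+\frac1{a_2}+\frac1{a_3}-1>0\,,
\]
and let $\cX=\bbP^1_{a_1,a_2,a_3}$ be the projective line with orbifold points of
these orders. It determines a simply-laced root system $\RR$ of rank
$l=a_1+a_2+a_3-2$ and a fundamental weight $\wo=\omega_{\bar k}$:
\begin{itemize}
\item the orders $(1,\bar k,l+1-\bar k)$ give $\RR=\mathrm A_l$, with its
$\bar k$-th node;
\item the orders $(2,2,l-2)$ and $(2,3,l-3)$ give $\RR=\mathrm D_l$ and
$\RR=\mathrm E_l$, with the trivalent node.
\end{itemize}
In all cases $\bra\wo,\wo\ket=1/\chi$. This paper compares two collections of
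invariants attached to a point $t$ of the Chen--Ruan cohomology of $\cX$.
\begin{itemize}
\item The first consists of the descendent Gromov--Witten correlators of $\cX$ at
$t$. Those in which every insertion is a descendent of the point class $P$ are
called \emph{stationary}.
\item The second is produced by the topological recursion of \cite{EO}. For each
non-zero dominant weight $\omega$ there is a curve $C_\omega$, with two
meromorphic functions $\lambda$ and $\mu$, arising from the affine relativistic
Toda chain of type $\RR$. These curves are known to be mirror to $\cX$ in genus
zero \cite{MT,Ro,Br,BvG}.
\end{itemize}

\subsection{Topological recursion and mirror symmetry}

Norbury and Scott \cite{NS} conjectured that the stationary invariants of $\bbP^1$
are the coefficients of the expansion at $\lambda=\infty$ of the Eynard--Orantin
differentials of the curve
\[
\lambda=\mu+\mu^{-1}\,,\qquad y=\log\mu\,.
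\]
This was proved in \cite{DOSS}. It was extended to the equivariant theory in
\cite{FLZ}, to weighted projective lines in \cite{Ta}, and to non-stationary
insertions in \cite{BN}. All these targets are toric, and their mirror curves are
rational.

An analogue for the non-toric orbifold lines, with the Toda curves as spectral
curves, was proposed by Brini \cite{Br}; see also \cite{BvG}. Two difficulties
arise. There is no torus action on $\cX$ to localise with. Moreover, the family
$C_\omega$ sweeps out only a small part of a Hurwitz space, and several
ramification points of $\lambda$ lie over each branch point. The Bergman kernel
is therefore to be replaced by its Prym--Tyurin projection, as in \cite{BB}.

Any semi-simple cohomological field theory is computed by a \emph{local}
recursion, on a disjoint union of discs \cite{DOSS,Mi1}. Global curves for
conformal Frobenius manifolds are studied in \cite{DNOPS,XZ}. The closest
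precedent for the present paper is Milanov's global recursion for simple
singularities \cite{Mi2}, which lives on a Weyl group cover of the line.

\subsection{Main results}

We prove the conjecture for all Fano orbifold lines and all weights $\omega$.

\begin{thm*}[=Theorems~\ref{thm:cam} and \ref{thm:toda}]
Let $t$ be generic and $2g-2+n>0$. Let $W^\omega_{g,n}$ be the differentials
produced by the topological recursion \eqref{eq:todarec} on $C_\omega$. Choose $n$
branches of $C_\omega$ at $\lambda=\infty$, with $\log\mu\sim c_j\log\lambda$ on
the $j$-th. Then the terms with integral exponents in the expansion of
$W^\omega_{g,n}$ on these branches are
\[
c_1\cdots c_n\sum_{k_1,\dots,k_n\ge0}
\dbra P\psi^{k_1},\dots,P\psi^{k_n}\dket_{g}
\prod_{j=1}^n\frac{(k_j+1)!}{\lambda_j^{k_j+2}}\,\rd\lambda_j\,.
\]
\end{thm*}

There is always a branch with $c_j\neq0$. We deduce the theorem from a statement
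on the cameral cover of $C_\omega$, which is independent of $\omega$ and holds at
every semi-simple point. That statement also identifies the terms with fractional
exponents with the descendents of the twisted sectors, and it recovers all
ancestor invariants.

The original conjecture of \cite{NS} concerns the small quantum cohomology locus
$t\in\bbC P$. In types D and E this locus is far from generic: the $l+1$
canonical coordinates take only two values there. We show that it is nevertheless
semi-simple, and we determine the recursion on it explicitly.

\begin{thm*}[=Theorem~\ref{thm:small}]
Let $\RR=\mathrm D_l$ or $\mathrm E_l$, and $h=\mathrm{lcm}(a_1,a_2,a_3)$. The
stationary invariants of $\cX$ are computed by a topological recursion on the
rational curve $\lambda=Q(w^h+w^{-h})$. Its kernel is the Bergman kernel of the
sphere, summed over the dihedral group generated by the two factors of the
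bipartite affine Coxeter element.
\end{thm*}

The proofs rest on Dubrovin's duality \cite{Du2}. The flat coordinates of the
intersection form are linear functions on a Cartan subalgebra $\fh$, and their
gradients are meromorphic functions on the cameral curve. We locate their poles
and show that the curve has no holomorphic differentials of isotypic type $\fh$.
Each identity needed to match the recursion with the Givental--Teleman formula then
follows from a comparison of principal parts. No explicit prepotential is used.

\subsection{Organisation of the paper}

Section~\ref{sec:gen} states the results on semi-simple theories that we quote.
In Section~\ref{sec:curves} we construct the curves, analyse their periods, and
define the recursion. The main theorems are stated in Section~\ref{sec:main}.
The general case is proved in Section~\ref{sec:proofs}, and the small locus is
treated in Section~\ref{sec:small}, which ends with a computation in genus one.
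Table~\ref{tab:not} lists the recurring symbols.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|}
\hline
$(\fh,\bra\,,\ket)$ & The Cartan subalgebra, identified with its dual; roots have square $2$\\ \hline
$\cW$, $\mathsf C$ & The Weyl group, and the tensor in $\fh\otimes\fh$ dual to $\bra\,,\ket$\\ \hline
$(H,\eta)$ & The Chen--Ruan cohomology of $\cX$, with its Poincar\'e pairing\\ \hline
$\Theta$, $U$ & The degree operator, and quantum multiplication by the Euler field\\ \hline
$u_i$, $e_i$ & Canonical coordinates, and idempotents rescaled to unit length\\ \hline
$\Sigma$, $C_\omega$ & The cameral curve, and the spectral curve of weight $\omega$\\ \hline
$b_i$, $\sigma_i$, $\beta_i$ & A point of $\Sigma$ over $u_i$, its involution, and its vanishing root\\ \hline
$\xi_\nu$ & The gradient of the flat coordinate $\bra\nu,x\ket$ of the intersection form\\ \hline
$D$ & The operator $\theta\mapsto\rd(\theta/\rd\lambda)$ on one-forms\\ \hline
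\end{tabular}
\medskip
\caption{Notation. The bold letters $\bB,\bK,\bQ,\bW,\bth$ denote differentials
with values in tensor powers of $\fh$.}
\label{tab:not}
\end{table}

\section{Setup}

\subsection{Generalities on semi-simple Gromov--Witten theories}\label{sec:gen}

The space $H$ has dimension $l+1$. A basis is given by the unit $\one$, the class
$P$ of a non-orbifold point, and the fundamental classes of the twisted sectors.
The operator $\Theta$ acts on these by $0$, by $1$, and by the ages
$j/a_i\in(0,1)$ respectively. We write $H_+$ for the sum of its non-zero
eigenspaces. We have $\eta(\one,P)=1$, $c_1(\cX)=\chi P$, and $P\cup H_+=0$.

For $t\in H$, let $t_P$ be the coefficient of $P$ in $t$, and set
\[
\dbra\phi_1\psi^{k_1},\dots,\phi_n\psi^{k_n}\dket_g\coloneqq
\sum_{d,m\geq0}\frac1{m!}
\big\bra\phi_1\psi^{k_1},\dots,\phi_n\psi^{k_n},t,\dots,t\big\ket_{g,n+m,d}\,.
\]
Here the invariants are those of \cite{AGV}, and $\psi$ is the cotangent class of
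the coarse curve. Since $\chi>0$, the dimension axiom and the string and divisor
equations show that these sums are polynomials in $t$ and $\re^{t_P}$. When
$2g-2+n>0$, the \emph{ancestor} correlators are defined in the same way using the
classes $\bar\psi$ pulled back from $\overline{\mathcal M}_{g,n}$.

The quantum product $\circ$ makes $H$ a Frobenius manifold with Euler field
$E=(1-\Theta)t+\chi P$. We put $U=E\,\circ$, and we call $t$ \emph{tame} if $U$
has simple spectrum. Tame points are semi-simple.

Define operators $S_j$ by $S_0=1$ and
$\eta(S_j\phi,\phi')=\dbra\phi\psi^{j-1},\phi'\dket_0$. We use two standard
properties of them \cite{KM,Gi}. The first is homogeneity:
\begin{equation}\label{eq:Shom}
US_{j-1}+[\Theta,S_j]-jS_j=S_{j-1}(\chi P\,\cup)\,,\qquad j\ge1\,.
\end{equation}
The second is that, for $2g-2+n>0$, a descendent correlator equals the ancestor
correlator obtained by making, in every entry, the substitution
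\begin{equation}\label{eq:KM}
\phi\,\psi^k\longmapsto\sum_{j=0}^k(S_j\phi)\,\bar\psi^{k-j}\,.
\end{equation}

Now let $t$ be semi-simple. The eigenvalues $u_1,\dots,u_{l+1}$ of $U$ are local
coordinates near $t$, although their values at $t$ need not be distinct. Let
$e_i$ be the corresponding idempotents, rescaled so that
$\eta(e_i,e_j)=\delta_{ij}$. By Teleman's theorem \cite{Te}, in the conventions
of \cite{PPZ}, the cohomological field theory at $t$ is obtained from its
topological part by the action of a symplectic series
$R(z)=\sum_{k\ge0}R_kz^k$ satisfying
\begin{equation}\label{eq:Rrec}
R_0=1\,,\qquad [R_{k+1},U]=\big(\Theta+k-\tfrac12\big)R_k\,.
\end{equation}

\subsubsection{The local recursion}

Take $l+1$ discs, each with a coordinate $\zeta$, the involution
$p\mapsto\bar p$ given by $\zeta\mapsto-\zeta$, and the function
$\lambda=u_i+\zeta^2/2$. On their union, let $y$ be an odd holomorphic function
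with components $y_i$. Let $B$ be a symmetric bidifferential with components
\[
B_{ij}=\delta_{ij}\frac{\rd\zeta\,\rd\zeta'}{(\zeta-\zeta')^2}+B^\circ_{ij}\,,
\]
where $B^\circ_{ij}/\rd\zeta\rd\zeta'$ is holomorphic and even in each variable.
The topological recursion \cite{EO} starts from $W_{0,2}=B$ and sets
\begin{equation}\label{eq:locrec}
\begin{split}
W_{g,n+1}(q_0,q_J)=\sum_{b}\Res_{p=b}\,&
\frac{\int_p^{\bar p}B(q_0,\cdot)}{2\big(y(p)-y(\bar p)\big)\rd\lambda(p)}
\bigg(W_{g-1,n+2}(p,\bar p,q_J)\\
&+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ J_1\sqcup J_2=J}}
W_{g_1,|J_1|+1}(p,q_{J_1})\,W_{g_2,|J_2|+1}(\bar p,q_{J_2})\bigg)\,.
\end{split}
\end{equation}
Here $J=\{1,\dots,n\}$, the point $b$ runs over the centres of the discs, and the
prime excludes terms containing $W_{0,1}$.

Define a formal Laplace transform by
\[
\fL(\zeta^{2k}\rd\zeta)=(2k-1)!!\,z^k\,,\qquad k\in\bbZ\,,
\]
where $(-1)!!=1$ and $(2k+1)!!=(2k+1)(2k-1)!!$ for all $k$. With
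$D\theta=\rd(\theta/\rd\lambda)$, we have $\fL\circ D=z^{-1}\fL$.

\begin{thm}[\cite{DOSS}; see also \cite{Ey,Mi1}]\label{thm:DOSS}
Suppose that
\begin{equation}\label{eq:DOSS}
\fL(\rd y_i)=\eta\big(R(-z)e_i,\one\big)\,,\qquad
(\fL\otimes\fL)(B^\circ_{ij})=
\frac{\delta_{ij}-\eta\big(R(-z)e_i,R(-z')e_j\big)}{z+z'}\,.
\end{equation}
Let $\vartheta^i(q)$ be the value of $B(q,p)/\rd\zeta(p)$ when $p$ is the centre
of the $i$-th disc. Then, for $2g-2+n>0$,
\[
W_{g,n}=\sum_{i_1,\dots,i_n}\sum_{k_1,\dots,k_n}
\dbra e_{i_1}\bar\psi^{k_1},\dots,e_{i_n}\bar\psi^{k_n}\dket_g
\bigotimes_{j=1}^n(-D)^{k_j}\vartheta^{i_j}\,.
\]
\end{thm}

\subsection{Spectral curves of Fano orbifold lines}\label{sec:curves}

\subsubsection{The orbit space and its periods}

Let $\mathcal T$ be the quotient of $\fh$ by $2\pi\ri$ times the root lattice.
The orbit sums $Y_i(x)=\sum_{\nu\in\cW\omega_i}\re^{\bra\nu,x\ket}$ identify
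$\mathcal T/\cW$ with $\bbC^l$. Their Jacobian is a constant multiple of the Weyl
denominator. The stabiliser of $x\in\mathcal T$ is generated by the reflections
in the roots $\alpha$ with $\re^{\bra\alpha,x\ket}=1$; see \cite{Bou,St}. On
$(\mathcal T/\cW)\times\bbC$ we use the coordinates
\[
\mathsf y_i=\re^{\bra\omega_i,\wo\ket x_{l+1}}Y_i(x)\quad(1\le i\le l)\,,
\qquad \mathsf y_{l+1}=x_{l+1}\,.
\]
The quantum cohomology of $\cX$ is isomorphic to the Dubrovin--Zhang Frobenius
manifold of $(\RR,\wo)$. We need this in the following form, in which $\nabla$
denotes the gradient with respect to $\eta$.

\begin{thm}[\cite{DZ,MT,Ro}]\label{thm:DZ}
There is a biholomorphism $(\mathcal T/\cW)\times\bbC\simeq H$ under which
$t_P-x_{l+1}$ is constant, the unit field is $\de/\de\mathsf y_{\bar k}$, and the
intersection form $(\rd f,\rd f')\coloneqq\eta(U\nabla f,\nabla f')$ is given by
\[
\big(\rd\bra\nu,x\ket,\rd\bra\nu',x\ket\big)=-\bra\nu,\nu'\ket\,,\qquad
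\big(\rd\bra\nu,x\ket,\rd x_{l+1}\big)=0\,,\qquad
(\rd x_{l+1},\rd x_{l+1})=\frac1{\bra\wo,\wo\ket}\,.
\]
\end{thm}

Conventions for the overall scale of the intersection form vary in the
literature. The scale above is forced by $(\rd t_P,\rd t_P)=\eta(E,\one)=\chi$.
Taking determinants gives
\begin{equation}\label{eq:disc}
\det U=(\text{a nowhere vanishing function})\cdot
\prod_{\alpha\in\RR}\big(1-\re^{\bra\alpha,x\ket}\big)\,.
\end{equation}

Fix $t\in H$. The preimage in $\mathcal T$ of the line $\{t-\lambda\one\}$ is cut
out by the equations
\begin{equation}\label{eq:curve}
\re^{\bra\omega_i,\wo\ket x_{l+1}}Y_i(x)=\mathsf y_i(t)-\delta_{i\bar k}\lambda\,,
\qquad 1\le i\le l\,.
\end{equation}
By \eqref{eq:disc}, it is an unramified $\cW$-cover over $\bbC\setminus\Spec U$.
The \emph{cameral curve} $\Sigma$ is the smooth compactification of this cover.
It may be disconnected. An $\fh$-valued function or form $\theta$ on $\Sigma$ is
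\emph{equivariant} if $\gamma^*\theta=\gamma\theta$ for all $\gamma\in\cW$. The
form $\rd x$ is an example.

For $\nu\in\fh$, let $\xi_\nu\in H$ be the gradient of $\bra\nu,x\ket$ at
$t-\lambda\one$. We write $\xi_\nu=\bra\nu,\Xi\ket$, where $\Xi$ is an equivariant
function with values in $\fh\otimes H$. Since $\bra\nu,x\ket$ is a flat coordinate
of the intersection form, $\xi_\nu$ solves the Gauss--Manin system \cite{Du1,Du2}
\begin{equation}\label{eq:GM}
(U-\lambda)\,\de_\lambda\xi=\Theta\,\xi\,.
\end{equation}
The space of solutions is the direct sum of $\{\xi_\nu\}_{\nu\in\fh}$ and the line
spanned by $\one=\nabla t_P$. By the definitions and Theorem~\ref{thm:DZ},
\begin{equation}\label{eq:pair}
\de_\lambda\bra\nu,x\ket=-\eta(\xi_\nu,\one)\,,\qquad
\eta\big((\lambda-U)\xi_\nu,\xi_{\nu'}\big)=\bra\nu,\nu'\ket\,.
\end{equation}

The next two lemmas describe $\Xi$ at infinity and at the branch points. The
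expansions of periods in terms of $S$ and $R$ are familiar from the work of
Givental and Milanov; see \cite{Mi1,MST}. We give the proofs because we need the
exact constants, and because we must allow the $u_i$ to coincide. We write
$(\theta)_j=\theta(\theta+1)\cdots(\theta+j-1)$.

\begin{lem}\label{lem:inf}
Let $t\in H$ be arbitrary.
\begin{enumerate}[\rm(i)]
\item For $\phi\in H_+$ of degree $\theta$, the series
$J_\phi=\sum_{j\ge0}(\theta)_j\lambda^{-\theta-j}S_j\phi$ converges for large
$|\lambda|$ and solves \eqref{eq:GM}. These series and $\one$ span all solutions.
\item The function $\Xi$ is bounded near $\lambda=\infty$. The monodromy at
infinity acts on $\fh$ with order $h=\mathrm{lcm}(a_1,a_2,a_3)$, and its fixed
subspace is a line.
\item There is a point $\infty_0\in\Sigma$ over $\lambda=\infty$ near which
$x=\chi\,\wo\log\lambda+O(1)$. Near this point, $\xi_{\wo}\equiv-J_P$ modulo
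$\bbC\one$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\geq1$, the coefficient of $(\theta)_j\lambda^{-\theta-j}$ in
$(U-\lambda)\de_\lambda J_\phi-\Theta J_\phi$ is
$(-US_{j-1}+jS_j-[\Theta,S_j])\phi$. This vanishes by \eqref{eq:Shom}, because
$P\cup\phi=0$. The coefficient for $j=0$ vanishes since $\Theta\phi=\theta\phi$.
The point $\lambda=\infty$ is a Fuchsian singularity of \eqref{eq:GM}, so formal
solutions converge. Looking at leading terms gives (i). The eigenvalues of the
monodromy on $\fh$ are then the numbers $\re^{-2\pi\ri\theta}$, with $\theta$ in
the spectrum of $\Theta$ on $H_+$, and (ii) follows.

We have $\eta(J_P,\one)=\lambda^{-1}+O(\lambda^{-2})$, and
$\eta(J_\phi,\one)=O(\lambda^{-1-\theta})$ for twisted $\phi$. By \eqref{eq:pair},
near any point over infinity $x=v\log\lambda+O(1)$ for some $v\in\fh$. The
functions $\re^{\bra\omega_i,x\ket}$ are algebraic in $\lambda$, so $v$ is
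rational. It is non-zero because $Y_{\bar k}$ is unbounded. We choose $\infty_0$
so that $v$ is dominant.

Suppose that $\bra\alpha_i,v\ket>0$. Then $\omega_i$ is the only weight in
$\cW\omega_i$ at which $\bra\cdot,v\ket$ is maximal. Hence
$|Y_i|\asymp|\lambda|^{\bra\omega_i,v\ket}$, and the exponent is positive. By
\eqref{eq:curve} this forces $i=\bar k$ and $\bra\wo,v\ket=1$, so $v=\chi\wo$.
The local monodromy fixes $v$, and therefore $\xi_{\wo}$ is a combination of
$J_P$ and $\one$. The coefficient of $J_P$ is $-1$ by \eqref{eq:pair}.
\end{proof}

Fix a branch of $\log\lambda$ near $\infty_0$. By the lemma, the rule
\begin{equation}\label{eq:nu}
\xi_{\nu(\phi)}\equiv-J_\phi\pmod{\bbC\one}
\end{equation}
defines an isomorphism $\phi\mapsto\nu(\phi)$ from $H_+$ to $\fh$. It sends $P$
to $\wo$. It sends the twisted sectors onto $\wo^\perp$, which is the sum of the
other eigenspaces of the monodromy.

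\begin{lem}\label{lem:branch}
Let $t$ be semi-simple, $u\in\Spec U$, and $I_u=\{i\,|\,u_i=u\}$. Let
$b\in\Sigma$ lie over $u$, and write $\lambda=u+\zeta^2/2$.
\begin{enumerate}[\rm(i)]
\item The roots $\alpha$ with $\re^{\bra\alpha,x(b)\ket}=1$ form mutually
orthogonal pairs $\pm\beta_i$, indexed by $i\in I_u$.
\item The function $\zeta$ is a local coordinate at $b$. The stabiliser of $b$ is
generated by the product $\sigma$ of the reflections in the $\beta_i$, and
$\sigma^*\zeta=-\zeta$.
\item If $\nu$ is orthogonal to all the $\beta_i$, then $\xi_\nu$ is a holomorphic
function of $\lambda$ at $u$.
\item For a suitable choice of the sign of $\beta_i$,
\begin{equation}\label{eq:xiR}
\xi_{\beta_i}=-2\sum_{k\ge0}\frac{(-1)^kR_ke_i}{(2k-1)!!}\,\zeta^{2k-1}\,,
\qquad\text{that is,}\qquad
\fL\big(\tfrac12\xi_{\beta_i}\rd\lambda\big)=-R(-z)e_i\,.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
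Near $t-u\one$, the divisor $\det U=0$ has normal crossings, with one branch for
each $i\in I_u$. The local fundamental group of its complement is abelian, and it
surjects onto the stabiliser of $x(b)\in\mathcal T$. So this reflection group is
abelian, and its roots form orthogonal pairs $\pm\beta$.

Local coordinates on $H$ are then given by $x_{l+1}$, the squares
$\bra\beta,x-x(b)\ket^2$, and the functions $\bra\nu,x\ket$ with $\nu$ orthogonal
to these roots. This proves (iii). The squares are equations for the branches of
the divisor, which gives the indexing in (i). Each square is a unit times the
corresponding canonical coordinate, whose gradient is proportional to $e_i$. On
$\Sigma$ it follows that $\bra\beta_i,x-x(b)\ket$ is an odd function of $\zeta$
with a simple zero, which proves (ii). It also follows that
\[
\xi_{\beta_i}=\sum_{k\geq0}v_k\zeta^{2k-1}\,,\qquad v_0=c\,e_i\,.
\]
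Letting $\zeta\to0$ in the second identity of \eqref{eq:pair} gives $c^2/2=2$. We
choose the sign of $\beta_i$ so that $c=-2$.

Equation \eqref{eq:GM} now reads
$(2k+1)(U-u)v_{k+1}=(\Theta+k-\frac12)v_k$. By \eqref{eq:Rrec}, the coefficients
in \eqref{eq:xiR} satisfy the same relation. It remains to see that $v_0$
determines the solution. Let $\Pi$ be the spectral projector onto $\ker(U-u)$.
The case $k=0$ of \eqref{eq:Rrec} gives $\Pi(\Theta-\frac12)\Pi=0$. If $v_k$ is
the first non-zero coefficient of a solution, then $v_k=\Pi v_k$. Applying $\Pi$
to the relation gives $kv_k=0$, so $k=0$.
\end{proof}

For semi-simple $t$ we choose one point of $\Sigma$ over each eigenvalue of $U$.
We denote by $b_i$ the chosen point over $u_i$, and by $\sigma_i$ its involution.
Thus $b_i=b_j$ whenever $u_i=u_j$.

\subsubsection{The Prym--Tyurin kernel}

In the rest of this section $t$ is semi-simple.

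\begin{prop}\label{prop:van}
Every locally constant equivariant function $\Sigma\to\fh$ is zero. Every
holomorphic equivariant $\fh$-valued one-form on $\Sigma$ is zero.
\end{prop}

\begin{proof}
If $\nu$ is locally constant and equivariant, then $\bra\nu,\Xi\ket$ is a
single-valued function of $\lambda$. It is entire by Lemma~\ref{lem:branch}(iii)
and bounded by Lemma~\ref{lem:inf}(ii), so it is constant. By \eqref{eq:GM} it
lies in $\ker\Theta=\bbC\one$, and hence $\nu=0$.

Thus $(H^k(\Sigma,\bbC)\otimes\fh)^\cW$ vanishes for $k=0$, and by duality for
$k=2$. The fixed spaces of the local monodromies have codimension $|I_u|$ at each
$u\in\Spec U$, and $l-1$ at infinity. Computing the Euler characteristic, we find
\[
\dim\big(H^1(\Sigma,\bbC)\otimes\fh\big)^\cW=(l+1)+(l-1)-2l=0\,.
\]
Holomorphic one-forms inject into $H^1(\Sigma,\bbC)$, so the second claim follows.
\end{proof}

Let $B_\Sigma$ be a Bergman kernel on $\Sigma$, that is, a symmetric
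bidifferential whose only pole is a double pole on the diagonal with biresidue
one. Put
\begin{equation}\label{eq:B}
\bB(p,q)\coloneqq\sum_{\gamma\in\cW}(1\otimes\gamma^{-1})\mathsf C\;
B_\Sigma(p,\gamma q)\,.
\end{equation}
This is equivariant in $q$. By Proposition~\ref{prop:van} it is determined by its
principal parts in $q$. Hence it is independent of $B_\Sigma$ and equivariant in
$p$. The same uniqueness then shows that it is symmetric.

\begin{defn}\label{def:rec}
The \emph{cameral correlators} $\bW_{g,n}$ are the $\fh^{\otimes n}$-valued
differentials on $\Sigma^n$ defined by $\bW_{0,2}=\bB$ and
\begin{equation}\label{eq:rec}
\bW_{g,n+1}(q_0,q_J)=\sum_{i}\Res_{p=b_i}\bK_i(q_0,p)\otimes
\big\bra\beta_i\otimes\beta_i,\bQ_{g,n}(p;q_J)\big\ket\,,
\end{equation}
where
\begin{align*}
\bK_i(q_0,p)&=\frac{\int_{\sigma_ip}^{p}\bra\beta_i,\bB(q_0,\cdot)\ket}
{8\,\bra\beta_i,x(p)-x(\sigma_ip)\ket\,\rd\lambda(p)}\,,\\
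\bQ_{g,n}(p;q_J)&=\bW_{g-1,n+2}(p,p,q_J)+
\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ J_1\sqcup J_2=J}}
\bW_{g_1,|J_1|+1}(p,q_{J_1})\otimes\bW_{g_2,|J_2|+1}(p,q_{J_2})\,.
\end{align*}
The roots $\beta_i$ are contracted with the tensor factors attached to $p$ and to
the variable of integration. On the diagonal we set
\begin{equation}\label{eq:reg}
\bW_{0,2}(p,p)\coloneqq\lim_{q\to p}\bigg(\bB(p,q)-
\mathsf C\,\frac{\rd\lambda(p)\rd\lambda(q)}{(\lambda(p)-\lambda(q))^2}\bigg)\,.
\end{equation}
\end{defn}

The definition does not depend on the signs of the $\beta_i$. By equivariance, it
does not depend on the choice of the points $b_i$ either.

\subsubsection{The recursion on Toda curves}

Let $t$ be tame. Let $\omega\ne0$ be a dominant weight with stabiliser
$\cW_\omega$, and set $C_\omega=\Sigma/\cW_\omega$. The functions $\lambda$ and
$\mu=\re^{\bra\omega,x\ket}$ map $C_\omega$ onto the plane curve
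\[
\prod_{\nu\in\cW\omega}\big(\mu-\re^{\bra\nu,x\ket}\big)=0\,,
\]
whose coefficients are polynomials in $\lambda$ by \eqref{eq:curve}. This is the
Toda spectral curve of \cite{Br,BvG}.

A local sheet of $\Sigma$ labels the points $q$ of a fibre of $C_\omega$ by
weights $\nu_q\in\cW\omega$. The numbers $\bra\nu_q,\nu_{q'}\ket$ do not depend
on the sheet. For a Bergman kernel $B_{C_\omega}$, the \emph{Prym--Tyurin kernel}
is
\begin{equation}\label{eq:PT}
B^\omega(p,q)\coloneqq\sum_{\lambda(q')=\lambda(q)}
\bra\nu_q,\nu_{q'}\ket\,B_{C_\omega}(p,q')\,.
\end{equation}
We define $W^\omega_{g,n}$ by the recursion \eqref{eq:locrec}, with $b$ running
over the zeros of $\rd\lambda$ on $C_\omega$, and with
\begin{equation}\label{eq:todarec}
B=B^\omega\,,\qquad y=m_\omega\log\mu\,,\qquad
m_\omega\coloneqq\frac{|\cW\omega|\,\bra\omega,\omega\ket}{l}\,.
\end{equation}
As in \eqref{eq:reg}, the term $B^\omega(p,\bar p)$ is evaluated after subtracting
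the pole $\bra\nu_p,\nu_{\bar p}\ket\,\rd\lambda\rd\lambda'/(\lambda-\lambda')^2$.

\begin{rmk}
For $\RR=\mathrm A_l$ and $\omega=\omega_1$ we have $m_\omega=1$ and
\[
B^\omega=B_{C_\omega}-\frac1{l+1}\frac{\rd\lambda\,\rd\lambda'}{(\lambda-\lambda')^2}\,.
\]
The second term does not affect the residues. So in this case \eqref{eq:todarec}
is the ordinary recursion of \cite{EO}, and for $l=1$ it is the one in \cite{NS}.
\end{rmk}

\section{The Norbury--Scott theorem}\label{sec:main}

We can now state our results in full. The first concerns the cameral curve.

\begin{thm}[Cameral curves]\label{thm:cam}
Let $t$ be semi-simple and $2g-2+n>0$. For $\nu\in\fh$, put
$f_\nu=\sum_{k\ge0}(-\bar\psi)^k\de_\lambda^{k+1}\xi_\nu$. Then
\begin{equation}\label{eq:anc}
\big\bra\nu_1\otimes\dots\otimes\nu_n,\bW_{g,n}\big\ket=
\dbra f_{\nu_1}(q_1),\dots,f_{\nu_n}(q_n)\dket_g\,
\rd\lambda_1\cdots\rd\lambda_n\,.
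\end{equation}
If $\phi_j\in H_+$ has degree $\theta_j$, then near $(\infty_0,\dots,\infty_0)$
\begin{equation}\label{eq:desc}
\big\bra\nu(\phi_1)\otimes\dots\otimes\nu(\phi_n),\bW_{g,n}\big\ket=
\sum_{k_1,\dots,k_n\geq0}\dbra\phi_1\psi^{k_1},\dots,\phi_n\psi^{k_n}\dket_g
\prod_{j=1}^n\frac{(\theta_j)_{k_j+1}}{\lambda_j^{\theta_j+k_j+1}}\,\rd\lambda_j\,.
\end{equation}
\end{thm}

\begin{thm}[Toda curves]\label{thm:toda}
Let $t$ be tame and $2g-2+n>0$. The pull-back of $W^\omega_{g,n}$ to $\Sigma^n$ is
$\bra\omega^{\otimes n},\bW_{g,n}\ket$. Consider the branches of $C_\omega$ at
infinity which are labelled near $\infty_0$ by $\nu_1,\dots,\nu_n\in\cW\omega$.
The terms with integral exponents in the expansion of $W^\omega_{g,n}$ on these
branches are
\[
\sum_{k_1,\dots,k_n\geq0}\dbra P\psi^{k_1},\dots,P\psi^{k_n}\dket_g
\prod_{j=1}^n\chi\bra\nu_j,\wo\ket\,\frac{(k_j+1)!}{\lambda_j^{k_j+2}}\,\rd\lambda_j\,.
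\]
\end{thm}

For the last statement, let $\RR=\mathrm D_l$ or $\mathrm E_l$. Let
$\alpha_1,\dots,\alpha_l$ be the simple roots and $\alpha_0$ the lowest root. Let
$n_i$ be the marks, so that $n_0=1$ and $\sum n_i\alpha_i=0$. The affine Dynkin
diagram is a tree, so its nodes split uniquely into two sets $I_+\ni0$ and $I_-$
of mutually orthogonal roots. Let $\sigma_\pm\in\cW$ be the product of the
reflections in the roots indexed by $I_\pm$. Let $\cD$ be the group generated by
$\sigma_+$ and $\sigma_-$, and set
\[
\varpi\coloneqq\frac12\sum_{i\in I_+}n_i\alpha_i\,.
\]

\begin{thm}[The small locus]\label{thm:small}
Let $\RR=\mathrm D_l$ or $\mathrm E_l$, and $Q\in\bbC^\times$. The group $\cD$ is
dihedral of order $2h$. Let it act on the $w$-sphere by $\sigma_+w=w^{-1}$ and
$\sigma_-w=\re^{2\pi\ri/h}w^{-1}$. Define $\bW_{g,n}$ by \eqref{eq:rec}, with
\[
\lambda=Q(w^h+w^{-h})\,,\qquad x=\chi h\,\varpi\log w\,,\qquad
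\bB(w,w')=\sum_{\gamma\in\cD}(1\otimes\gamma^{-1})\mathsf C\,
\frac{\rd w\,\rd(\gamma w')}{(w-\gamma w')^2}\,,
\]
and with $(\beta_i,b_i,\sigma_i)$ equal to $(\alpha_i,1,\sigma_+)$ for $i\in I_+$
and to $(\alpha_i,\re^{\pi\ri/h},\sigma_-)$ for $i\in I_-$. Then, for $2g-2+n>0$
and near $w_1=\dots=w_n=\infty$,
\[
\bra\varpi^{\otimes n},\bW_{g,n}\ket=\sum_{d\ge0}\ \sum_{k_1,\dots,k_n\geq0}
Q^{\chi d}\,\big\bra P\psi^{k_1},\dots,P\psi^{k_n}\big\ket_{g,n,d}
\prod_{j=1}^n\frac{(k_j+1)!}{\lambda_j^{k_j+2}}\,\rd\lambda_j\,.
\]
\end{thm}

\subsection{Comparison of principal parts}\label{sec:proofs}

Let $t$ be semi-simple. For an equivariant one-form $\theta$, let $r_i\theta$ be
the germ of $\frac12\bra\beta_i,\theta\ket$ at $b_i$. It changes sign under
pull-back by $\sigma_i$, so it is an even Laurent series in $\zeta$ times
$\rd\zeta$.

Let $\cP$ be the space of equivariant meromorphic one-forms which have poles only
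over $\Spec U$, and whose principal part at each $b_i$ takes values in the span
of the $\beta_j$ with $u_j=u_i$. By Proposition~\ref{prop:van}, the map
$r=(r_1,\dots,r_{l+1})$ is injective on $\cP$.

The operator $D$ preserves $\cP$. Indeed, it creates no poles over
$\lambda=\infty$. And if $\nu$ is orthogonal to the roots attached to $b_i$, then
$\bra\nu,\theta\ket$ is holomorphic and $\sigma_i$-invariant there, so that
$\bra\nu,\theta\ket/\rd\lambda$ is holomorphic in $\lambda$.

By \eqref{eq:B} and Lemma~\ref{lem:branch}(ii), near $(b_i,b_i)$ we have
\begin{equation}\label{eq:Bloc}
\bB=\mathsf C\,\frac{\rd\zeta\rd\zeta'}{(\zeta-\zeta')^2}
-(1\otimes\sigma_i)\mathsf C\,\frac{\rd\zeta\rd\zeta'}{(\zeta+\zeta')^2}
+\text{holomorphic}\,,
\end{equation}
while $\bB$ is holomorphic near $(b_i,b_j)$ when $u_i\ne u_j$. Define
\[
\bth^i(q)\coloneqq\frac{\bra\beta_i,\bB(q,p)\ket}{2\,\rd\zeta(p)}\bigg|_{p=b_i}\,.
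\]
This form lies in $\cP$. Its only poles are on the orbit of $b_i$, and its
principal part at $b_i$ is $\beta_i\,\rd\zeta/\zeta^2$.

The second identity in the next lemma is an equivariant form of a lemma of Eynard
\cite{Ey}.

\begin{lem}\label{lem:key}
We have
\[
\bth^i=\rd\,\eta(\Xi,e_i)\,,\qquad
(D\otimes1+1\otimes D)\,\bB=-\sum_{i}\bth^i\otimes\bth^i\,.
\]
\end{lem}

\begin{proof}
The function $\eta(\Xi,e_i)$ is equivariant, and it is bounded over infinity by
Lemma~\ref{lem:inf}. By Lemma~\ref{lem:branch}, the principal part of $\Xi$ at
$b_k$ is $-\zeta^{-1}\sum\beta_j\otimes e_j$, where the sum is over the $j$ with
$u_j=u_k$. So $\eta(\Xi,e_i)$ has poles only on the orbit of $b_i$, with principal
part $-\beta_i/\zeta$ at $b_i$. The two sides of the first identity thus differ by
a holomorphic equivariant form, which is zero by Proposition~\ref{prop:van}.

For the second identity, fix a generic $q$ and regard both sides as forms in $p$.
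The operator $D\otimes1+1\otimes D$ annihilates
$\rd\lambda\rd\lambda'/(\lambda-\lambda')^2$, so the left side has no pole on the
orbit of $q$. It has none over infinity either. Near $b_k$, write
$\bB(p,q)=(\mathbf v(q)+O(\zeta))\rd\zeta$. The principal part of the left side is
then $-\mathbf v(q)\,\rd\zeta/\zeta^2$. By equivariance, $\sigma_k$ acts by $-1$
on the first tensor factor of $\mathbf v(q)$. Together with the symmetry of $\bB$,
this gives $\mathbf v(q)=\sum_{u_j=u_k}\beta_j\otimes\bth^j(q)$. So the two sides
have the same principal parts, and Proposition~\ref{prop:van} applies again.
\end{proof}

We now extract a local curve from $\Sigma$. By \eqref{eq:Bloc},
\begin{equation}\label{eq:rrB}
(r_i\otimes r_j)\bB=\delta_{ij}A+B^\circ_{ij}\,,\qquad
A\coloneqq\frac12\bigg(\frac1{(\zeta-\zeta')^2}+\frac1{(\zeta+\zeta')^2}\bigg)
\rd\zeta\rd\zeta'\,,
\end{equation}
where $B^\circ_{ij}/\rd\zeta\rd\zeta'$ is holomorphic and even in each variable.
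Set $y_i=\frac12\bra\beta_i,x-x(b_i)\ket$.

\begin{prop}\label{prop:hyp}
The data $(y_i,B^\circ_{ij})$ satisfy \eqref{eq:DOSS}.
\end{prop}

\begin{proof}
By \eqref{eq:pair} we have $\rd y_i=-\frac12\eta(\xi_{\beta_i},\one)\rd\lambda$.
The first condition is therefore \eqref{eq:xiR}. Next, Lemma~\ref{lem:key} and
\eqref{eq:xiR} give
\[
\fL(r_i\bth^k)=-z^{-1}\eta\big(R(-z)e_i,e_k\big)\,.
\]
Differentiation shows that
$(D\otimes1+1\otimes D)A=-\rd\zeta\rd\zeta'/(\zeta\zeta')^2$. Applying
$r_i\otimes r_j$ to the second identity of Lemma~\ref{lem:key}, we obtain
\[
(D\otimes1+1\otimes D)B^\circ_{ij}=
\delta_{ij}\frac{\rd\zeta\rd\zeta'}{(\zeta\zeta')^2}
-\sum_kr_i\bth^k\otimes r_j\bth^k\,.
\]
Under $\fL\otimes\fL$ this becomes
\[
\Big(\frac1z+\frac1{z'}\Big)(\fL\otimes\fL)(B^\circ_{ij})=
\frac{\delta_{ij}-\eta\big(R(-z)e_i,R(-z')e_j\big)}{zz'}\,,
\]
which is the second condition.
\end{proof}

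\subsubsection{Proof of Theorem~\ref{thm:cam}}

Let $W_{g,n}$ be the output of the local recursion for the data
$(y_i,B^\circ_{ij})$. We claim that
\begin{equation}\label{eq:claim}
\bW_{g,n}\in\cP^{\otimes n}\qquad\text{and}\qquad
r^{\otimes n}\bW_{g,n}=W_{g,n}\qquad(2g-2+n>0)\,.
\end{equation}
We argue by induction on $2g-2+n$. By \eqref{eq:Bloc}, the Taylor coefficients of
$\bra\beta_i,\bB(q,p)\ket$ at $p=b_i$ belong to $\cP$. The residue in
\eqref{eq:rec} is a finite sum of tensor products of such coefficients and of
tensor factors of earlier correlators. This proves the first assertion.

For the second, \eqref{eq:rrB} shows that the kernel of \eqref{eq:locrec} on the
$i$-th disc equals $-4\,r\bK_i$. It therefore suffices to show that the bracket
in \eqref{eq:locrec} may be replaced by
$-(r_i\otimes r_i\otimes r^{\otimes n})\bQ_{g,n}$. By
Proposition~\ref{prop:hyp} and Theorem~\ref{thm:DOSS}, every stable $W_{g',n'}$
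changes sign under $p\mapsto\bar p$. With the induction hypothesis, this deals
with the terms that do not involve $B$. Three kinds of terms remain.
\begin{enumerate}[(i)]
\item If $W$ is stable, then
$B(p,q)W(\bar p,\dots)+B(\bar p,q)W(p,\dots)$ depends only on the part of $B$
which is anti-invariant in $p$. That part is $(r\otimes r)\bB$.
\item In the recursion for $W_{0,3}$, there is in addition a product of two
invariant parts of $B$. It is $O(\zeta^2)\rd\zeta^2$, and the kernel is
$O(\zeta^{-1})/\rd\zeta$, so it contributes no residue.
\item In the recursion for $W_{1,1}$, we use
\[
\frac{\rd\lambda\rd\lambda'}{(\lambda-\lambda')^2}=
\bigg(\frac1{(\zeta-\zeta')^2}-\frac1{(\zeta+\zeta')^2}\bigg)\rd\zeta\rd\zeta'\,.
\]
Then \eqref{eq:reg} and \eqref{eq:rrB} give
$(r_i\otimes r_i)\bW_{0,2}(p,p)=\rd\zeta^2/4\zeta^2+B^\circ_{ii}(p,p)
=-B_{ii}(p,\bar p)$.
\end{enumerate}
This proves \eqref{eq:claim}. We have $r\bth^i=\vartheta^i$, and $r^{\otimes n}$
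is injective on $\cP^{\otimes n}$. So Theorem~\ref{thm:DOSS} yields the global
identity
\begin{equation}\label{eq:basis}
\bW_{g,n}=\sum_{i_1,\dots,i_n}\sum_{k_1,\dots,k_n}
\dbra e_{i_1}\bar\psi^{k_1},\dots,e_{i_n}\bar\psi^{k_n}\dket_g
\bigotimes_{j=1}^n(-D)^{k_j}\bth^{i_j}\,.
\end{equation}
By Lemma~\ref{lem:key},
$\bra\nu,(-D)^k\bth^i\ket=(-1)^k\eta(\de_\lambda^{k+1}\xi_\nu,e_i)\rd\lambda$.
Summing over $i$ gives \eqref{eq:anc}.

Only finitely many powers of $\bar\psi$ contribute to \eqref{eq:anc}, so we may
substitute in it the convergent series \eqref{eq:nu}. For $\phi$ of degree
$\theta$ we get
\[
f_{\nu(\phi)}=\sum_{m\ge0}\bar\psi^m(-\de_\lambda)^{m+1}J_\phi
=\sum_{k\ge0}\frac{(\theta)_{k+1}}{\lambda^{\theta+k+1}}
\sum_{j=0}^k(S_j\phi)\,\bar\psi^{k-j}\,.
\]
Now \eqref{eq:desc} follows from \eqref{eq:KM}. \qed

\begin{rmk}
The forms $D^k\bth^i$ have linearly independent principal parts. Hence
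\eqref{eq:basis} determines every ancestor correlator. By \eqref{eq:KM}, it then
determines the descendents of the unit as well.
\end{rmk}

\subsubsection{Proof of Theorem~\ref{thm:toda}}

Fix a generic $p\in\Sigma$. The expression $\sum_{q'}\nu_{q'}B_{C_\omega}(p,q')$,
summed over a fibre of $C_\omega$, is an equivariant form on $\Sigma$ in the
second variable. It has the same principal parts as the contraction of
$\bB(p,\cdot)$ with $\omega$ in the first factor. By Proposition~\ref{prop:van},
$B^\omega$ pulls back to $\bra\omega\otimes\omega,\bB\ket$.

We proceed by induction on $2g-2+n$. Since $t$ is tame, $\sigma_i$ is the
reflection in $\beta_i$. The zeros of $\rd\lambda$ on $C_\omega$ over $u_i$
correspond to the pairs $\{\nu,\sigma_i\nu\}\subset\cW\omega$ with
$c\coloneqq\bra\nu,\beta_i\ket\ne0$. Near such a zero, the form induced by
$\bra\omega,\theta\ket$ is identified with the germ of $\bra\nu,\theta\ket$ at
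$b_i$.

Write $\nu=\nu^\perp+\frac c2\beta_i$. The part $\nu^\perp$ drops out of the
kernel of \eqref{eq:locrec}, and $c$ cancels between its numerator and
denominator. The kernel is therefore $-4m_\omega^{-1}\bra\omega,\bK_i\ket$. The
tensor $\bQ_{g,n}$ is symmetric in its two factors at $p$, by \eqref{eq:basis}
and the symmetry of $\bB$. Contracting its other factors with $\omega$, we find
that the bracket in \eqref{eq:locrec} is
\[
\bra\nu\otimes\sigma_i\nu,\bQ_{g,n}\ket=
\bra\nu^\perp\otimes\nu^\perp,\bQ_{g,n}\ket
-\frac{c^2}4\bra\beta_i\otimes\beta_i,\bQ_{g,n}\ket\,.
\]
The first term is a holomorphic multiple of $\rd\lambda^2$, by \eqref{eq:claim}
and \eqref{eq:Bloc}, so it contributes no residue. Each pair thus contributes
$c^2/m_\omega$ times the $i$-th term of \eqref{eq:rec}. As $\fh$ is an
irreducible $\cW$-module, $\sum_{\nu\in\cW\omega}\nu\otimes\nu=m_\omega\mathsf C$.
The sum of $c^2$ over all pairs is therefore
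$\frac12m_\omega\bra\beta_i,\beta_i\ket=m_\omega$. This proves the first
assertion.

On the given branches, $W^\omega_{g,n}$ equals
$\bra\nu_1\otimes\dots\otimes\nu_n,\bW_{g,n}\ket$ near $\infty_0$. Decompose each
$\nu_j$ as the sum of $\chi\bra\nu_j,\wo\ket\wo$ and a vector in $\wo^\perp$. By
\eqref{eq:desc}, the second summand contributes only non-integral powers of
$\lambda_j$. The first gives the stated series, since $\wo=\nu(P)$. \qed

\subsection{The small quantum cohomology locus}\label{sec:small}

Let $\RR=\mathrm D_l$ or $\mathrm E_l$. Then $\cX=[\bbP^1/\Gamma]$ for a finite
group $\Gamma\subset\mathrm{PGL}_2(\bbC)$ of order $2/\chi$. Throughout this
section $t=t_PP$ and $Q=\re^{t_P/\chi}$, so that $U=\chi P\,\circ$.

\begin{lem}\label{lem:U2}
We have $U^2=4Q^2$. The multiplicities $m_\pm$ of the eigenvalues $\pm2Q$ satisfy
$m_+\ge m_-$.
\end{lem}

\begin{proof}
A twisted stable map to $\cX$ induces a $\Gamma$-cover of its domain. In genus
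zero, with at most one orbifold marking, this cover is trivial. So the invariants
$\bra P,P,\phi\ket_{0,3,d}$ vanish for twisted $\phi$. The untwisted ones are
$|\Gamma|^{-1}$ times invariants of $\bbP^1$ in degree $d/|\Gamma|$, with $P$
pulled back to $|\Gamma|$ times the point class. This gives
$P\circ P=|\Gamma|^2\re^{|\Gamma|t_P}\one$, and hence $U^2=4Q^2$.

The trace $\tr U=2Q(m_+-m_-)$ receives no contribution from the span of $\one$ and
$P$. By the divisor equation, for real $t_P$ it is a combination with positive
coefficients of invariants $\bra\phi,\phi'\ket_{0,2,d}$, where $\phi$ and $\phi'$
are fundamental classes of twisted sectors. With two markings, every connected
component of the $\Gamma$-cover has genus zero. Since $\bbP^1$ is convex, the
moduli space is unobstructed. These invariants are therefore non-negative, and
$m_+\geq m_-$. By continuity the multiplicities do not depend on $t_P$.
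\end{proof}

The decomposition of $H$ into $\bbC\one\oplus\bbC P$ and the twisted sectors is
preserved by $U$ and $\Theta$. On the first summand, with $\xi=F\one+GP$,
equation \eqref{eq:GM} reads
\[
4Q^2\chi^{-1}G'=\lambda F'\,,\qquad \chi F'-\lambda G'=G\,.
\]
So $G=\eta(\xi,\one)$ is a constant multiple of $(\lambda^2-4Q^2)^{-1/2}$.
Consider a lift to $\Sigma$ of the segment $\lambda=2Q\cos\tau$, with
$0\le\tau\le\pi$, and call its endpoints $b_+$ and $b_-$. By \eqref{eq:pair},
along this lift
\begin{equation}\label{eq:line}
x=x_0+\ri\tau v
\end{equation}
for constant vectors $x_0$ and $v$. Continuing to infinity and using
Lemma~\ref{lem:inf}(iii), we see that $v$ is $\cW$-conjugate to $\pm\chi\wo$. In
particular $v$ is real and $\bra v,v\ket=\chi$. Let $\RR_\pm$ be the set of roots
$\alpha$ with $\re^{\bra\alpha,x(b_\pm)\ket}=1$.

\begin{prop}\label{prop:ss}
The set $\RR_\pm$ consists of $m_\pm$ mutually orthogonal pairs of roots, and the
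point $t$ is semi-simple.
\end{prop}

\begin{proof}
We argue at $b_+$; the argument at $b_-$ is the same. Restrict \eqref{eq:disc} to
the line \eqref{eq:line}. The left side, $\det(U-\lambda)$, vanishes at $\tau=0$
to order $2m_+$. No factor on the right vanishes identically, so each root of
$\RR_+$ contributes a simple zero. Hence $|\RR_+|=2m_+$.

At $x(b_+)$, the differentials of the functions on $H$ span the covectors fixed
by the Weyl group of $\RR_+$. The form of Theorem~\ref{thm:DZ} is non-degenerate
on this subspace. So the corank of $U-2Q$ equals the rank of $\RR_+$. Since $U$
is diagonalisable, this corank is $m_+$. Thus $\RR_+$ is a root system of rank
$m_+$ with $2m_+$ roots, and it must consist of orthogonal pairs $\pm\beta$.

It follows that, near $t-2Q\one$, the divisor $\det U=0$ has $m_+$ smooth branches
$\bra\beta,x-x_0\ket^2=0$ with independent conormals. By \eqref{eq:line}, each is
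transverse to the unit field. So the eigenvalues of $U$ close to $2Q$ are
holomorphic functions $u_i$ near $t$, with independent differentials. The same
holds for those close to $-2Q$. At the nearby tame points the $u_i$ are canonical
coordinates, so each $\rd u_i$ is a character of the algebra $(H,\circ)$. By
continuity this remains true at $t$. Characters from the two groups are distinct
because $\rd u_i(E)=\pm2Q$. The algebra therefore has $l+1$ distinct characters,
and it is semi-simple.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:small}}

Choose $t_P$ with $\re^{t_P/\chi}=Q$. By Proposition~\ref{prop:ss},
Theorem~\ref{thm:cam} applies at $t=t_PP$. It remains to identify the component
$\Sigma_0$ of $\Sigma$ which contains the lifted segment.

The monodromy group of $\Sigma_0$ is generated by the involutions at $b_+$ and
$b_-$. By Proposition~\ref{prop:van} it fixes no non-zero vector, so
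$\RR_+\cup\RR_-$ spans $\fh$. Since $v$ is real, every root in this union takes
an imaginary value on $x_0$. Hence $x/2\pi\ri$ traces out a segment in the real
span of the roots.

By \eqref{eq:disc}, the interior of this segment meets no mirror of the affine
Weyl group, so it lies in an open alcove. After changing the lift, we may assume
that this is the fundamental alcove. The mirrors through either endpoint are
mutually orthogonal, so all of them are walls of the alcove. No wall contains
both endpoints, and $m_++m_-=l+1$ is the total number of walls. The two endpoints
therefore divide the affine Dynkin diagram into two sets of mutually orthogonal
roots, and these must be $I_+$ and $I_-$ in some order.

The pair $(|I_+|,|I_-|)$ equals $(4,3)$, $(5,3)$ and $(5,4)$ for $\mathrm E_6$,
$\mathrm E_7$ and $\mathrm E_8$. It equals $(l/2+2,l/2-1)$ for $\mathrm D_l$ with
$l$ even. In these cases Lemma~\ref{lem:U2} shows that $I_+$ belongs to $b_+$. For
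$\mathrm D_l$ with $l$ odd, a symmetry of the affine diagram exchanges $I_+$ and
$I_-$. It induces an isometry of $\fh$, which does not affect the statement, so
we may assume the same there.

By Lemma~\ref{lem:branch}, the involutions at $b_\pm$ are $\sigma_\pm$. Their
product is the monodromy at infinity, which has order $h$ by
Lemma~\ref{lem:inf}. So $\cD$ is dihedral of order $2h$, and $\Sigma_0$ is the
Galois cover $\lambda=Q(w^h+w^{-h})$, with the segment lifted to
$w=\re^{\ri\tau/h}$. On $\Sigma_0\times\Sigma_0$, the kernel \eqref{eq:B} is the
one in the statement.

By \eqref{eq:line}, $\rd x=hv\,\rd w/w$. Equivariance gives $\sigma_\pm v=-v$, so
$v$ lies both in the span of $\{\alpha_i\}_{i\in I_+}$ and in the span of
$\{\alpha_i\}_{i\in I_-}$. These meet in $\bbC\varpi$, so $v=c\varpi$ for some
$c$. Let $\mathsf a_i=\bra\alpha_i,\cdot\ket+\delta_{i0}$ be the affine simple
roots, so that $\sum n_i\mathsf a_i=1$. At the endpoint $\tau=\pi$ we have
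$\mathsf a_i=0$ for $i\in I_-$, and
$\mathsf a_i=\frac12\bra\alpha_i,v\ket$ for $i\in I_+$. Therefore
$\bra\varpi,v\ket=1$, and $c=\bra v,v\ket=\chi$.

We have shown that the data in the statement are those of
Definition~\ref{def:rec}, restricted to $\Sigma_0$, up to an additive constant in
$x$ that plays no role. At $w=\infty$ we have $x=\chi\varpi\log\lambda+O(1)$. So
an element of $\cW$ taking $\infty_0$ to this point takes $\wo$ to $\varpi$. The
theorem now follows from \eqref{eq:desc} with $\phi_j=P$, since the divisor
equation weights the invariants of degree $d$ by $\re^{dt_P}=Q^{\chi d}$. \qed

\begin{example}[One-point invariants in genus one]
Put $\delta=m_+-m_-$, and write $w^h=\pm\re^s$ near $b_\pm$. The vector $\varpi$
is fixed by the rotations in $\cD$ and negated by the other elements. For
$i\in I_\pm$, this gives
\[
\bra\varpi,\bK_i(q,p)\ket=
\frac{1}{8\chi\,s\,(\lambda\mp2Q\cosh s)\,\rd s}\,
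\frac{\rd\lambda}{\sqrt{\lambda^2-4Q^2}}\,,\qquad\lambda=\lambda(q)\,.
\]
The sum of $\bra\alpha_i\otimes\alpha_i,\bB\ket$ over $I_\pm$ involves only the
traces of the elements of $\cD$. These are $\tr\sigma_\pm=-1\mp\delta$ and, by
Lemma~\ref{lem:inf}, $\tr(\sigma_+\sigma_-)^k=-2+\sum_{j:\,a_j|k}a_j$. Summing
over $\cD$, we find
\[
\sum_{i\in I_\pm}\bra\alpha_i\otimes\alpha_i,\bW_{0,2}(p,p)\ket=
\Big(\frac{m_\pm}{s^2}+\frac{\pm\delta-2\chi}{12}+O(s^2)\Big)\rd s^2\,.
\]
Taking residues gives
\[
\bra\varpi,\bW_{1,1}\ket=\frac{\rd\lambda}{8\chi\sqrt{\lambda^2-4Q^2}}
\sum_\pm\bigg(\frac{\pm m_\pm Q}{(\lambda\mp2Q)^2}
+\frac{\pm\delta-2\chi}{12(\lambda\mp2Q)}\bigg)\,.
\]
The first three coefficients of the expansion at infinity are
\[
\bra P\ket_{1,1,0}=-\frac1{24}\,,\qquad
\bra P\psi\ket_{1,1,1/\chi}=\frac{\delta}{12\chi}\,,\qquad
\bra P\psi^2\ket_{1,1,2/\chi}=\frac{l+1}{12\chi}-\frac1{24}\,.
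\]
The first is the known constant map contribution. The other two agree with the
values given by the genus one topological recursion relation and
Lemma~\ref{lem:U2}. For $\bbP^1_{2,2,2}$ the second equals $1/2$, the weighted
number of double covers of the line with four given branch points. For
$\bbP^1_{2,3,5}$ the last two are $5/2$ in degree $30$ and $539/24$ in degree $60$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, Gromov--Witten theory of
Deligne--Mumford stacks, \emph{Amer. J. Math.} 130 (2008).

\bibitem{BB} G.~Borot and A.~Brini, Chern--Simons theory on spherical Seifert
manifolds, topological strings and integrable systems, \emph{Adv. Theor. Math.
Phys.} 22 (2018).

\bibitem{BN} G.~Borot and P.~Norbury, Loop equations for Gromov--Witten invariants
of $\bbP^1$, \emph{SIGMA} 15 (2019).

\bibitem{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6},
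Springer, 2002.

\bibitem{Br} A.~Brini, $\mathrm E_8$ spectral curves, \emph{Proc. Lond. Math.
Soc.} 121 (2020).

\bibitem{BvG} A.~Brini and K.~van Gemst, Mirror symmetry for extended affine Weyl
groups, \emph{J. \'Ec. polytech. Math.} 9 (2022).

\bibitem{Du1} B.~Dubrovin, Geometry of 2D topological field theories, in
\emph{Integrable systems and quantum groups}, Lecture Notes in Math. 1620,
Springer, 1996.

\bibitem{Du2} B.~Dubrovin, On almost duality for Frobenius manifolds, in
\emph{Geometry, topology, and mathematical physics}, Amer. Math. Soc., 2004.

\bibitem{DZ} B.~Dubrovin and Y.~Zhang, Extended affine Weyl groups and Frobenius
manifolds, \emph{Compositio Math.} 111 (1998).

\bibitem{DNOPS} P.~Dunin-Barkowski, P.~Norbury, N.~Orantin, A.~Popolitov and
S.~Shadrin, Dubrovin's superpotential as a global spectral curve, \emph{J. Inst.
Math. Jussieu} 18 (2019).

\bibitem{DOSS} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin and L.~Spitz,
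Identification of the Givental formula with the spectral curve topological
recursion procedure, \emph{Comm. Math. Phys.} 328 (2014).

\bibitem{Ey} B.~Eynard, Invariants of spectral curves and intersection theory of
moduli spaces of complex curves, \emph{Commun. Number Theory Phys.} 8 (2014).

\bibitem{EO} B.~Eynard and N.~Orantin, Invariants of algebraic curves and
topological expansion, \emph{Commun. Number Theory Phys.} 1 (2007).

\bibitem{FLZ} B.~Fang, C.-C.~M.~Liu and Z.~Zong, The Eynard--Orantin recursion and
equivariant mirror symmetry for the projective line, \emph{Geom. Topol.} 21 (2017).

\bibitem{Gi} A.~Givental, Gromov--Witten invariants and quantization of quadratic
Hamiltonians, \emph{Mosc. Math. J.} 1 (2001).

\bibitem{KM} M.~Kontsevich and Yu.~Manin, Relations between the correlators of the
topological sigma-model coupled to gravity, \emph{Comm. Math. Phys.} 196 (1998).

\bibitem{Mi1} T.~Milanov, The Eynard--Orantin recursion for the total ancestor
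potential, \emph{Duke Math. J.} 163 (2014).

\bibitem{Mi2} T.~Milanov, The Eynard--Orantin recursion for simple singularities,
\emph{Commun. Number Theory Phys.} 9 (2015).

\bibitem{MST} T.~Milanov, Y.~Shen and H.-H.~Tseng, Gromov--Witten theory of Fano
orbifold curves, Gamma integral structures and ADE-Toda hierarchies, \emph{Geom.
Topol.} 20 (2016).

\bibitem{MT} T.~Milanov and H.-H.~Tseng, The spaces of Laurent polynomials,
Gromov--Witten theory of $\bbP^1$-orbifolds, and integrable hierarchies, \emph{J.
Reine Angew. Math.} 622 (2008).

\bibitem{NS} P.~Norbury and N.~Scott, Gromov--Witten invariants of $\bbP^1$ and
Eynard--Orantin invariants, \emph{Geom. Topol.} 18 (2014).

\bibitem{PPZ} R.~Pandharipande, A.~Pixton and D.~Zvonkine, Relations on
$\overline{\mathcal M}_{g,n}$ via $3$-spin structures, \emph{J. Amer. Math. Soc.}
28 (2015).

\bibitem{Ro} P.~Rossi, Gromov--Witten theory of orbicurves, the space of
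tri-polynomials and symplectic field theory of Seifert fibrations, \emph{Math.
Ann.} 348 (2010).

\bibitem{St} R.~Steinberg, Regular elements of semisimple algebraic groups,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 25 (1965).

\bibitem{Ta} D.~Tang, Equivariant mirror symmetry for the weighted projective
line, preprint (2017).

\bibitem{Te} C.~Teleman, The structure of 2D semi-simple field theories,
\emph{Invent. Math.} 188 (2012).

\bibitem{XZ} D.~Xiong and J.~Zhou, Spectral curves for semisimple conformal
Frobenius manifolds, arXiv:2610.24985.

\end{thebibliography}

\end{document}
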